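\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{G_{\mathrm{alg}}}
\newcommand{\reg}[1]{\mathrm{regret}_{#1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}

\title{Optimal Regret for Multi-scale Online Learning,\\ with Applications to Online Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online learning with $k$ actions when action $i$ pays rewards in its own range $[0,c_i]$. Bubeck, Devanur, Huang and Niazadeh bounded the regret against every action $i$ by $O(c_i\sqrt{T\log(kT)})$ with full information and by $\tilde O(c_ik^{1/3}T^{2/3})$ with bandit feedback. We obtain the optimal bounds $O(c_i\sqrt{T\log k})$ and $O(c_i\sqrt{kT})$. With full information, the logarithm need only count the actions whose range is comparable to $c_i$. Competing across $n$ scales then costs an additive $O(c_i\log^*n)$, and this iterated logarithm is necessary. For online auctions we obtain the optimal convergence rate to the best price with a given market share. For online posted pricing we prove the conjectured $\eps^{-3}$ dependence of that rate on the accuracy $\eps$.
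\end{abstract}

\noindent\textbf{Keywords:} multi-scale learning, expert advice, adversarial bandits, online pricing

\section{Introduction}

A seller meets $T$ buyers in turn and quotes each of them a price for a copy of the same item. A sale takes place if the buyer's value, which lies in $[1,h]$, is at least the price. The classical algorithms earn a $1-\eps$ fraction of the revenue of the best fixed price, less an additive term that grows linearly with $h$ \citep{BKRW,BH}. This is wasteful when the relevant prices are far below $h$.

\citet{BDHN} addressed this by introducing \emph{multi-scale online learning}. Each action $i$ has rewards in $[0,c_i]$ and total reward $G_i$. The aim is a guarantee
\begin{equation}\label{eq:goal}
\E[\reg{i}]\le \eps\, G_i+B_i\qquad\text{for every action } i,
\end{equation}
where the \emph{additive term} $B_i$ is proportional to $c_i$. Their upper and lower bounds differ by a logarithm of the horizon for experts, and by a power of the horizon for bandits.

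\begin{quote}
\textbf{Question:} \emph{how small can the additive terms be? Is multi-scale learning any harder than learning at a single scale?}
\end{quote}

\subsection{Multi-scale online learning}

Group the $k$ actions into classes by rounding their ranges up to powers of two. Let $n$ be the number of classes and $k_i$ the size of the class of $i$.

\begin{quote}
\textbf{Main result (informal):} \emph{the optimal additive term is of order $c_i(\eps^{-1}\log(2k_i)+\log^*n)$ with full information, and of order $c_ik/\eps$ with bandit feedback.}
\end{quote}

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.4}
\begin{tabular}{|l|c|c|}
\hline
& \citet{BDHN} & This paper\\
\hline
Experts, additive term & $c_i\eps^{-1}\log(k/\eps)$ & $c_i(\eps^{-1}\log(2k_i)+\log^*n)$\\
Experts, regret & $c_i\sqrt{T\log(kT)}$ & $c_i(\sqrt{T\log(2k_i)}+\log^*n)$\\
\hline
Bandits, additive term, best action & $c_ik\eps^{-1}\log(k/\eps)$ & $c_ik\eps^{-1}$\\
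Bandits, additive term, all actions & $c_ik\eps^{-2}\log(k/\eps)$ & $c_ik\eps^{-1}$\\
Bandits, regret, all actions & $c_iT^{2/3}(k\log(kT))^{1/3}$ & $c_i\sqrt{kT}$\\
\hline
\end{tabular}
\caption{Upper bounds for rewards in $[0,c_i]$, up to absolute constants.}
\label{tab:main}
\end{table}

Table~\ref{tab:main} compares the bounds. Both of our theorems allow an arbitrary prior over the actions, and in that form they have a converse for \emph{every} vector of ranges. Any achievable guarantee \eqref{eq:goal} is matched by one of ours, up to a constant factor, one exceptional action and, for experts, the $\log^*$ term. That term is itself necessary for geometric ranges.

The bandit bound is for reward sequences fixed in advance. Against an adversary who reacts to the learner's actions we lose a factor $\log(1/\eps)$, and we show that this loss is unavoidable with two arms.

Both algorithms collect some reward at a scale before they compete with that scale, and use this reward to pay for the competition. With full information, a small amount of exploration does this within $O(\log^*n)$ full-size rewards. With bandit feedback, an arm qualifies through a sequence of trials which its own rewards finance.

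\subsection{Consequences for online auctions and pricing}

In the \emph{single buyer auction} the seller sees each value after the round. In \emph{posted pricing} the seller sees only whether the item was sold.

\begin{quote}
\textbf{Second contribution:} \emph{against every price $p$ at once, the additive term is $O(p(\eps^{-1}+\log^*p))$ for the single buyer auction, and $O(\eps^{-2}\min\{p\log(2h),h\})$ for posted pricing.}
\end{quote}

The auction algorithm needs no bound on the values. The corresponding terms of \citet{BDHN} for the auction are $O(p\eps^{-1}\log(\log h/\eps))$ for known $h$ and $O(p\eps^{-1}\log(p/\eps))$ for unknown $h$.

\subsection{Convergence rates and sample complexity}

The \emph{$\delta$-guarded benchmark} is the best revenue of a price that sells in at least $\delta T$ rounds. The \emph{convergence rate} of an algorithm is the horizon from which on its expected revenue is always at least $1-\eps$ times this benchmark. For the single buyer auction, \citet{BDHN} obtain the rate $O(\eps^{-2}\delta^{-1}\log(\log h/\eps))$. They also note the lower bound $\Omega(\eps^{-2}\delta^{-1})$, which comes from the sample complexity of the offline problem \citep{HMR}. For posted pricing their rate grows as $\eps^{-4}$, and they conjecture that $\eps^{-3}$ is correct.

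\begin{quote}
\textbf{Third contribution:} \emph{the single buyer auction has rate $O(\eps^{-2}\delta^{-1}+\eps^{-1}\delta^{-1}\log^*h)$, and the second term is also necessary. Posted pricing has rate $O(\eps^{-3}\min\{\delta^{-1}\log(2h),h\})$.}
\end{quote}

In particular, the convergence rate must depend on $h$, although the sample complexity does not.

\subsection{Other related work}

The multi-scale experts problem was also studied by \citet{FKMS}, \citet{CO}, \citet{CLW} and \citet{PK}. These papers allow rewards of both signs, and several give second-order bounds, which ours do not imply. Their bounds contain, besides $\log k$, a logarithm of the horizon or of a ratio of ranges. For signed rewards some such factor is needed, and $c_i\sqrt{kT}$ is impossible for bandits \citep[Section~5]{BDHN}. So our results depend on the rewards being non-negative. We know of no earlier improvement of the multi-scale bandit bounds. For equal ranges, $O(\sqrt{kT})$ is due to \citet{AB}, and trade-offs between the regrets against different actions were described by \citet{Koolen} and \citet{Lattimore}.

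We use several known ideas. Polynomial potentials are standard \citep{CBL}, and the scalar shift in ours plays the role of the multiplier in the projection of \citet{BDHN}. Our auction algorithm for a single scale uses the method of \citet{Han}, chaining with a ``good expert''. Our bandit algorithm uses the linear reinforcement rule of \citet{BM}, in a form close to log-barrier mirror descent \citep{FLLST}. Its trials are a variant of staying with a winner \citep{Robbins}. Two of our lower bounds use the change-of-measure method of \citet{ACFS}.

\paragraph{Organization}
Section~\ref{sec:full} treats full information and the single buyer auction. Section~\ref{sec:bandit} treats bandit feedback. Section~\ref{sec:apps} derives the remaining pricing results, and Section~\ref{sec:lower} proves the lower bounds.

\section{Multi-scale Online Learning with Full Information}\label{sec:full}

\subsection{The framework}

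There is a set $A$ of actions with known ranges $c_i>0$. In round $t\in[T]$ the algorithm picks $i_t\in A$, earns $g_{i_t}(t)$, and sees all the rewards $g_i(t)\in[0,c_i]$. Unless we say otherwise, the rewards are arbitrary but fixed in advance. Write
\[
G_i=\sum_t g_i(t),\qquad \alg=\sum_t g_{i_t}(t),\qquad \reg{i}=G_i-\alg .
\]
In this section $A$ may be countably infinite, provided that each round has finitely many non-zero rewards.

The class of \emph{scale} $s\in\mathbb Z$ is $A_s=\{i:2^{s-1}<c_i\le2^s\}$. A \emph{prior} is a distribution $\pi$ with full support, and $\Pi_s=\sum_{i\in A_s}\pi_i$. Logarithms are natural unless a base is shown. We write $\log^*x$ for the number of applications of $\log_2$ needed to bring $x$ to at most $1$. All implied constants are absolute.

\subsection{Regret bounds}

\begin{theorem}[Main Result]\label{thm:main}
Given the ranges, a prior $\pi$ and $0<\eps\le1$, there is a full-information algorithm such that, for every $s$ and every $i\in A_s$,
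\[
\E[\reg{i}]\le\eps\,G_i+O\left(\Big(\frac1\eps\log\frac{2\Pi_s}{\pi_i}+\log^*\frac1{\Pi_s}\Big)\cdot c_i\right).
\]
In particular, $\E[\reg{i}]\le\eps\, G_i+O(c_i\eps^{-1}\log(2/\pi_i))$.
\end{theorem}

Theorem~1 of \citet{BDHN} has the additive term $O(c_i\eps^{-1}\log\frac1{\eps\pi_i})$. Its logarithm is the sum $\log\frac1\eps+\log\frac1{\Pi_s}+\log\frac{\Pi_s}{\pi_i}$. Theorem~\ref{thm:main} removes the first summand. It replaces the second by an iterated logarithm, which is no longer divided by $\eps$.

\begin{corollary}\label{cor:main}
Suppose that $k$ actions fall into $n$ classes, and that the class of $i$ has $k_i$ members. Given $T$, there is a full-information algorithm such that, for every $i$,
\[
\E[\reg{i}]=O\Big(c_i\big(\sqrt{T\log(2k_i)}+\log^*n\big)\Big)=O\Big(c_i\sqrt{T\log(2k)}\Big).
\]
\end{corollary}

Both statements reduce to the case of one action per scale.

\begin{proposition}\label{prop:scales}
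Let $\Pi$ be a prior on a set $S\subseteq\mathbb Z$, and let $0<\eps\le1$. Suppose that scale $s\in S$ has reward $y_s(t)\in[0,2^s]$ in round $t$, with finitely many non-zero rewards per round, and put $Y_s=\sum_ty_s(t)$. The distributions $p(t)$ of Algorithm~\ref{alg:scales} satisfy, for every $s\in S$,
\[
\sum_t p(t)\cdot y(t)\ge(1-\eps)Y_s-O\left(\Big(\frac1\eps+\log^*\frac1{\Pi_s}\Big)\cdot2^s\right).
\]
\end{proposition}

\subsection{An algorithm for combining scales}

Put $\eta=\eps/120$ and $b_s=2^s/\eta$. The algorithm spends probability at most $\eta$ on exploration weights $e_s$, whose cumulative reward is $W$. A scale is \emph{awake} if $2^s\le2^9W$, and \emph{asleep} otherwise. Let $X_s$ be the reward that scale $s$ has received while awake. Define the potential
\begin{equation}\label{eq:potential}
\Phi=\min_{\lambda\ge0}\{\lambda+N(\lambda)\},\qquad
N(\lambda)=\Big(\eta^2W^2+\sum_sb_s^2\,z_s(\lambda)^6\Big)^{1/2},\qquad
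z_s(\lambda)=\frac{(X_s-\lambda)_+}{b_s}.
\end{equation}
When $W>0$, let $N$ and $z_s$ denote the values at a minimizer $\lambda$, and put
\[
\beta_s=b_s/N,\qquad \varphi_s(z)=3\min\{z^2,\beta_sz^5\}.
\]

If the terms $b_sz_s^3$ were simply added, every scale would need its own share of extra probability. We take their Euclidean norm instead. The required shares then decay geometrically on both sides of the scale at which $b_s\approx N$, apart from a term of order $\eta^2$ for each awake scale above it. The entry $\eta W$ keeps the number of those scales small.

\begin{algorithm}[ht]
\caption{Combining scales}\label{alg:scales}
\begin{algorithmic}[1]
\State \textbf{input} a prior $\Pi$ on $S$ and $0<\eps\le1$.
\State \textbf{initialize} $W=0$ and $X_s=0$ for all $s$.
\For{$t=1,\dots,T$}
\State Let $d_s=s-\lfloor\log_2W\rfloor$, with $d_s=\infty$ if $W=0$. Scale $s$ is awake if $d_s\le9$.
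\State Let $e_s=\Pi_s/2+1/(4d_s^2)$ if $1\le d_s<\infty$, and $e_s=\Pi_s/2$ otherwise.
\State Let $q_s=\varphi_s(z_s+\eta)$ if $s$ is awake, and $q_s=0$ otherwise.
\State Draw a scale from a distribution $p(t)$ with $p_s(t)\ge(q_s+\eta e_s)/(1+\eps)$ for all $s$.
\State Add $\sum_se_sy_s(t)$ to $W$. Add $y_s(t)$ to $X_s$ for each $s$ that was awake in this round.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Regret analysis}

We first check that the distribution $p(t)$ exists.

\begin{lemma}\label{lem:mass}
In every round, $\sum_s(q_s+\eta e_s)\le1+\eps$.
\end{lemma}

\begin{proof}
Since $\sum_{d\ge1}d^{-2}<2$, we have $\sum_se_s\le1$. If $W=0$ then $q=0$, so let $W>0$. The derivative of $\lambda+N(\lambda)$ at the minimizer is non-negative, which says that $\sum_s3\beta_sz_s^5\le1$. Also $\beta_sz_s^3\le1$ by the definition of $N$. Hence
\[
\varphi_s(z_s)=3\beta_sz_s^5\qquad\text{and}\qquad\sum_s\varphi_s(z_s)\le1 .
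\]
We now bound the excess $\varphi_s(z_s+\eta)-\varphi_s(z_s)$ of each awake scale. Note that $\beta_s$ is proportional to $2^s$.

\emph{Scales with $\beta_s\le1$.} As $(1+\eta)^5-1\le5.1\eta$, the excess is at most
\[
3\beta_s\big((z_s+\eta)^5-z_s^5\big)\le5.1\eta\cdot3\beta_s\max\{1,z_s^5\}\le5.1\eta\,\big(3\beta_s+\varphi_s(z_s)\big).
\]
These $\beta_s$ sum to at most $2$, so the total excess is at most $36\eta$.

\emph{Scales with $\beta_s>1$.} Here we use $z_s\le\beta_s^{-1/3}$. The function $\varphi_s$ is continuous, and $\varphi_s'(z)\le15z$ on both of its pieces. So the excess is at most $15\eta(\beta_s^{-1/3}+\eta)$. The numbers $\beta_s^{-1/3}$ sum to at most $(1-2^{-1/3})^{-1}<4.85$. An awake scale has $\beta_s\le2^9/\eta^2$, because $N\ge\eta W$. So this case contains at most $10+2\log_2(1/\eta)\le0.2/\eta$ scales, where we used $\eta\le1/120$. The total excess is at most $76\eta$.

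Altogether the sum is at most $1+113\eta\le1+\eps$.
\end{proof}

\begin{lemma}\label{lem:step}
In round $t$, the potential increases by at most $\sum_s(q_s+\eta e_s)y_s(t)$.
\end{lemma}

\begin{proof}
If $W=0$ at the start of the round, then all $X_s$ are zero before and after it. In that case $\Phi=\eta W$ at both times, and the claim holds.

Otherwise, fix $\lambda$ at its minimizing value before the round. Let $u$ and $u'$ be the vectors with entries $\eta W$ and $b_sz_s(\lambda)^3$, $s\in S$, before and after the round. Then $u'\ge u\ge0$ and $\|u\|_2=N$. The increase of $\Phi$ is at most
\[
\|u'\|_2-\|u\|_2=\sum_a(u_a'-u_a)\frac{u_a'+u_a}{\|u'\|_2+\|u\|_2}\le\sum_a(u_a'-u_a)\min\Big\{1,\frac{u_a'}N\Big\}.
\]
The entry $\eta W$ contributes at most $\eta\sum_se_sy_s(t)$, and a sleeping scale contributes nothing. For an awake scale, $z_s$ grows by at most $y_s(t)/b_s\le\eta$. Thus $u_s'-u_s\le3(z_s+\eta)^2y_s(t)$ and $u_s'/N\le\beta_s(z_s+\eta)^3$. Its contribution is at most $\varphi_s(z_s+\eta)y_s(t)=q_sy_s(t)$.
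\end{proof}

\begin{lemma}\label{lem:wake}
The total reward of scale $s$ in the rounds in which it is asleep is $O(2^s(1+\log^*(1/\Pi_s)))$.
\end{lemma}

\begin{proof}
These rounds form an initial segment, since $W$ never decreases. Cut the segment into blocks, closing a block as soon as the reward of $s$ in it reaches $2^s$. Each block has reward less than $2^{s+1}$, and only the last block can be unclosed.

When the first block closes, $W\ge2^{s-1}\Pi_s$, so $d_s\le\lceil1+\log_2(1/\Pi_s)\rceil$. Suppose that a later block starts with $d_s=d$. In all its rounds $10\le d_s\le d$, so $e_s\ge1/(4d^2)$. When it closes, $W\ge2^s/(4d^2)$, and hence
\[
d_s\le f(d):=\lceil2+2\log_2d\rceil .
\]
The function $f$ is non-decreasing, $f(d)<d$ for $d\ge10$, and $f(f(d))\le\log_2d$ for all large $d$. So $d_s\le9$ after $O(1+\log^*(1/\Pi_s))$ closed blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
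Initially $\Phi=0$. By Lemmas~\ref{lem:mass} and~\ref{lem:step}, the final potential is at most $(1+\eps)\sum_tp(t)\cdot y(t)$. Since $z^3\ge z-1$ for $z\ge0$, every $\lambda\ge0$ satisfies
\[
\lambda+N(\lambda)\ge\lambda+b_sz_s(\lambda)^3\ge X_s-b_s .
\]
So the final potential is at least $X_s-120\cdot2^s/\eps$. Lemma~\ref{lem:wake} bounds $Y_s-X_s$, and the claim follows.
\end{proof}

Within a class we use Hedge \citep{FS,CBL}. With prior $\mu$ and rate $0<\gamma\le1$, it has the following standard guarantees against every expert $i$, for rewards in $[0,1]$ with totals $G_i$ and for losses in $[0,1]$ with totals $L_i$ respectively:
\begin{align}
\text{expected reward}&\ \ge\ \frac{\gamma G_i-\log(1/\mu_i)}{e^\gamma-1}\ \ge\ (1-\gamma)G_i-\frac{\log(1/\mu_i)}\gamma,\label{eq:gain}\\
\text{expected loss}&\ \le\ \frac{\gamma L_i+\log(1/\mu_i)}{1-e^{-\gamma}}\ \le\ (1+\gamma)L_i+\frac{2\log(1/\mu_i)}\gamma.\label{eq:loss}
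\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
In each non-empty class $A_s$, run Hedge on the rewards $g_i(t)/2^s$ with prior $\pi_i/\Pi_s$ and rate $\eps/2$. Let $y_s(t)\in[0,2^s]$ be the mean of $g(t)$ under its distribution. By \eqref{eq:gain},
\[
Y_s\ge\Big(1-\frac\eps2\Big)G_i-\frac{2^{s+1}}\eps\log\frac{\Pi_s}{\pi_i}\qquad(i\in A_s).
\]
Choose the class by Algorithm~\ref{alg:scales} with parameter $\eps/2$, and follow the Hedge of that class. The theorem follows from Proposition~\ref{prop:scales} and $2^s<2c_i$.

For the corollary, use uniform priors on the classes and within each class. Give the class of $i$ the rate $\min\{1,\sqrt{\log(2k_i)/T}\}$, so that $G_i-Y_s=O(c_i\sqrt{T\log(2k_i)})$. (If the rate is $1$, this follows from $G_i\le c_iT$.) Then run Algorithm~\ref{alg:scales} with parameter $1/\sqrt T$.
\end{proof}

\subsection{Application to the online single buyer auction}

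Here the actions are the prices $p\ge1$, and $g_p(t)=p\,\one(v(t)\ge p)$. The value $v(t)\ge1$ is revealed after round $t$.

\begin{theorem}\label{thm:auction}
Given only $0<\eps\le1$, there is an algorithm for the single buyer auction such that, for every real $p\ge1$,
\[
\E[\alg]\ge(1-\eps)G_p-O\big(p\,(\eps^{-1}+\log^*p)\big).
\]
\end{theorem}

\begin{proof}
It suffices to prove the bound for $\eps\le1/8$ with $1-8\eps$ in place of $1-\eps$.

\emph{One scale.} Rescale the prices $[2^{s-1},2^s]$, together with the values, so that the prices are $[1/2,1]$. Let $m$ be the number of rounds with value at least $1/2$. Bisect $[1/2,1]$ repeatedly until the intervals have length at most $\eps$. This gives a binary tree, and each node will propose a distribution over the prices in its interval.

A leaf proposes its left endpoint. An internal node $[a,a+\omega]$ runs Hedge, with uniform prior and rate $\gamma=\eps/\sqrt\omega\le1$, over three experts: its two children and the fixed price $a$. The loss of an expert is $(a+\omega)\one(v(t)\ge a)$ minus its expected revenue. This lies in $[0,1]$.

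The price $a$ has total loss at most $\omega m$, and hence so does the best of the three experts. Apply \eqref{eq:loss} to the best one. It shows that the revenue of the node falls short of that of either child by at most
\[
\gamma\omega m+\frac{2\log3}\gamma=\sqrt\omega\Big(\eps m+\frac{2\log3}\eps\Big).
\]
Along a path from the root, the numbers $\sqrt\omega$ sum to less than $2.5$. A leaf falls short of any price in its interval by at most $\eps m$. Let $G^*=\sup_{p\in[1/2,1]}G_p$, so that $m=2G_{1/2}\le2G^*$. The root earns at least $G^*-3.5\eps m-6/\eps\ge(1-7\eps)G^*-6/\eps$.

\emph{All scales.} For $s\ge1$, let $y_s(t)$ be the expected revenue of this root in the original units. Then $Y_s\ge(1-7\eps)G_p-6\cdot2^s/\eps$ for $p\in[2^{s-1},2^s]$. In each round only finitely many $y_s(t)$ are non-zero. Apply Proposition~\ref{prop:scales} with $\Pi_s=2^{-s}$, and note that $2^s\le2p$ and $\log^*2^s=1+\log^*s\le1+\log^*p$.
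\end{proof}

\section{Multi-scale Online Learning with Bandit Feedback}\label{sec:bandit}

From now on $|A|=k$ is finite. In this section the algorithm sees only $g_{i_t}(t)$.

\subsection{Bandit regret bounds}

\begin{theorem}\label{thm:bandit}
Given the ranges, a prior $\pi$ and $0<\eps\le1$, there is a bandit algorithm such that, for every $i\in A$,
\[
\E[\reg{i}]\le\eps\,G_i+\frac{444\,c_i}{\eps\,\pi_i}.
\]
\end{theorem}

The uniform prior with $\eps=\sqrt{k/T}$ gives the next bound, which is trivial for $T<k$. It is optimal already for equal ranges \citep{ACFS}.

\begin{corollary}
Given $T$, there is a bandit algorithm with $\E[\reg{i}]=O(c_i\sqrt{kT})$ for every $i\in A$.
\end{corollary}

An \emph{adaptive} adversary may choose $g(t)$ after seeing $i_1,\dots,i_{t-1}$.

\begin{theorem}\label{thm:adaptive}
With the same inputs, there is a bandit algorithm such that, against every adaptive adversary and for every $i\in A$,
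\[
\E[\reg{i}]\le\eps\,\E[G_i]+\frac{3c_i}{\eps\,\pi_i}\log\frac3\eps .
\]
\end{theorem}

We assume in the proofs that $g_j(t)\in\{0,c_j\}$. This loses nothing. The algorithm can replace an observed reward $g$ of arm $j$ by $c_j$ with probability $g/c_j$, and by $0$ otherwise. This amounts to rounding all the rewards with independent coins, and it preserves $\E[G_i]$ and $\E[\alg]$. A sequence fixed in advance is still fixed in advance once we condition on these coins.

\subsection{An algorithm with admission by trial}

Algorithm~\ref{alg:bandit} runs a \emph{core} learner on a growing set $U$ of \emph{admitted} arms. The other arms are \emph{pending}. The additive term of the core will be $O(F/\eps)$, where $F$ is a number with $\sum_{j\in U}c_j\le2F$.

A pending arm $j$ must earn its share of this amount. It holds $w_j$ tokens, each worth $c_j$. While it has a token it is played regularly, keeps its rewards as tokens, and pays in tokens for the reward that the core gives up. Without a token it is probed only rarely.

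Each admitted arm has a state $\theta_j\in(0,1)$, and we write $a_j=\theta_j/(1-\theta_j)$. Let $D$ be the least integer power of two with $D\ge2F$. There are two operations on the states.
\begin{itemize}
\item To \emph{reinforce} $j$ is to replace $\theta_j$ by $\theta_j+\eta(1-\theta_j)$.
\item To \emph{shrink} is to multiply every $\theta_j$, $j\in U$, by $e^{-\rho}$, where $\rho\ge0$ is the least number that makes $\sum_{j\in U}c_ja_j\le D$.
\end{itemize}

\begin{algorithm}[ht]
\caption{Admission by trial}\label{alg:bandit}
\begin{algorithmic}[1]
\State \textbf{input} the ranges, $\pi$ and $\eps$. Let $\eta=\eps/3$, $M=\lceil48/\eta\rceil$ and $F_0=\min_jc_j/\pi_j$.
\State \textbf{initialize} $F=F_0$, $U=\{j:c_j/\pi_j\le F\}$, $\theta_j=1/2$ for $j\in U$, and $w_j=0$ for all $j$.
\For{$t=1,\dots,T$}
\State Let $x$ be the distribution on $U$ with $x_j\propto c_j(a_j+\eta)$.
\State Make $t$ a \emph{core round} with probability $1/2$, and a \emph{trial of $j\in A$} with probability $\pi_j/2$.
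\If{$t$ is a core round}
\State Play $j\sim x$ and call the reward $R_t$. If $R_t=c_j$, reinforce $j$ and shrink.
\State Each pending arm $m$ with $w_m\ge1$ loses a token with probability $\pi_mR_t/c_m$.\label{line:pay}
\Else\ ($t$ is a trial of $j$)
\State Draw a coin $\xi_j(t)\in\{0,1\}$ with mean $\eta$.
\State If $j$ is pending and $w_j+\xi_j(t)\ge1$, play $j$ and add $g_j(t)/c_j$ to $w_j$.
\State Otherwise play an arm drawn from $x$ and ignore the observation.
\EndIf
\If{a pending arm $j$ has $w_j=M$}
\State Add $c_j$ to $F$. Admit $j$ and all pending $m$ with $c_m/\pi_m\le F$, each with state $1/2$.
\State If $D$ has changed, reset all states to $1/2$. Otherwise shrink.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The tokens of an admitted arm no longer change. The ranges of the arms admitted by tokens sum to $F-F_0$, and every other admitted arm has $c_j\le\pi_jF$. So at the start of every round
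\begin{equation}\label{eq:inv}
c_j\le F<c_m/\pi_m\quad(j\in U,\ m\notin U),\qquad
\sum_{j\in U}c_j\le D<4F,\qquad\sum_{j\in U}c_ja_j\le D .
\end{equation}
In particular, the probability in line~\ref{line:pay} is at most $1$, and $x_j\ge c_j(a_j+\eta)/((1+\eta)D)$.

\subsection{Regret analysis: proof of Theorem~\ref{thm:bandit}}

Let $r_t=\sum_jx_jg_j(t)$ be the mean reward of the core's distribution in round $t$. Put $R_t=0$ in trial rounds, and let $F_T$ be the final value of $F$. Fix an arm $i$, and let $\tau\le T$ be the number of rounds at whose start $i$ is pending. We first compare the algorithm with the core. We then compare the core with arm $i$, before and after round $\tau$.

\begin{lemma}\label{lem:account}
$\E[\alg]\ge(1-\eta)\,\E\sum_tr_t+M\,\E[F_T-F_0]$.
\end{lemma}

\begin{proof}
Condition on the past of round $t$. Let $P_1$ be the set of pending arms with a token, and $P_0$ the set of those without one. The expected reward of the round is
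\[
r_t+\sum_{j\in P_1}\frac{\pi_j}2\big(g_j(t)-r_t\big)+\sum_{j\in P_0}\frac{\eta\pi_j}2\big(g_j(t)-r_t\big).
\]
The expected change of $\sum_jc_jw_j$ is
\[
\sum_{j\in P_1}\frac{\pi_j}2\big(g_j(t)-r_t\big)+\sum_{j\in P_0}\frac{\eta\pi_j}2\,g_j(t).
\]
The first quantity exceeds the second by at least $(1-\eta)r_t$. Sum over $t$. The sum $\sum_jc_jw_j$ starts at $0$ and ends at $M(F_T-F_0)$ or more.
\end{proof}

The next lemma is the one place where the rewards must be fixed in advance.

\begin{lemma}\label{lem:before}
$\displaystyle\E\sum_{t\le\tau}\big(g_i(t)-r_t\big)\le\frac{2c_i}{\pi_i}\Big(M+\frac1\eta\Big)$.
\end{lemma}

\begin{proof}
Draw all the randomness independently in advance. For each round it consists of the type of the round, a uniform variable for sampling from $x$, the coins $\xi_j(t)$, and uniform variables $u_j(t)\in(0,1]$. Line~\ref{line:pay} removes a token from $m$ when $u_m(t)\le\pi_mR_t/c_m$.

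On the same randomness, consider a \emph{shadow run} in which the tokens of $i$ never trigger an admission. It agrees with the real run up to the admission step of round $\tau$. In the shadow run, the coins $\xi_i(\cdot)$ affect only $w_i$ and the arm played in the trials of $i$. They do not affect the core or the tokens of the other arms.

Define a walk $S_0=0,S_1,\dots,S_T$ from the shadow run. It steps by $+1$ if round $t$ is a trial of $i$ and $g_i(t)=c_i$. It steps by $-1$ if $t$ is a core round and $u_i(t)\le\pi_iR_t/c_i$. Otherwise it stays put. The whole walk is independent of the coins $\xi_i(\cdot)$. The event $t\le\tau$ is determined before round $t$, so by \eqref{eq:inv},
\begin{equation}\label{eq:walk}
\E[S_\tau]=\frac{\pi_i}{2c_i}\,\E\sum_{t\le\tau}\big(g_i(t)-r_t\big).
\end{equation}
Moreover, in any round $t\le\tau$ that starts with $w_i\ge1$, the count $w_i$ moves exactly as the walk does.

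Condition on the walk, and fix an integer $m\ge M$ that it reaches, for the first time in round $\sigma$. For $1\le\ell\le m-M+1$, let $t_\ell$ be the last round up to $\sigma$ in which the walk steps from $\ell-1$ to $\ell$. These rounds are distinct, and $S_t\ge\ell$ for $t_\ell\le t\le\sigma$.

Suppose that $\tau>\sigma$ and that $\xi_i(t_\ell)=1$ for some $\ell$. Then $w_i\ge1$ after round $t_\ell$. By induction, $w_i\ge S_t-\ell+1\ge1$ after each round $t\in[t_\ell,\sigma]$. So $w_i\ge m-\ell+1\ge M$ after round $\sigma$, which contradicts $\tau>\sigma$.

Since $S_\tau>m$ implies $\tau>\sigma$, it forces all the coins $\xi_i(t_\ell)$ to be $0$. Hence $\Pr(S_\tau>m)\le(1-\eta)^{m-M+1}$ for all $m\ge M$, and
\[
\E[S_\tau]\le\sum_{m\ge0}\Pr(S_\tau>m)\le M+1/\eta .
\]
Combine this with \eqref{eq:walk}.
\end{proof}

For the core we use two facts about reinforcing an arm $j$:
\begin{equation}\label{eq:reinforce}
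\begin{aligned}
&\log\theta_j\ \text{ grows by }\ \log\Big(1+\frac\eta{a_j}\Big)\ge\frac\eta{a_j+\eta},\\
&\log\frac1{1-\theta_j}\ \text{ grows by }\ \log\frac1{1-\eta}\le\frac\eta{1-\eta}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:after}
$\displaystyle\E\sum_{t>\tau}r_t\ge(1-2\eta)\,\E\sum_{t>\tau}g_i(t)-\frac{48}\eta\,\E[F_T]$.
\end{lemma}

\begin{proof}
A \emph{phase} is a maximal period with constant $D$. Consider a phase in which $i$ is or becomes admitted. The sums in the next display and the sentence before it run from the moment in this phase at which $\theta_i$ is set to $1/2$ until the end of the phase. Let
\[
V=\sum_{j\in U}c_j\log\frac1{1-\theta_j}=\sum_{j\in U}c_j\log(1+a_j)\ge0 .
\]
At a reset, and also just before the admission of $i$, we have $V\le\sum_jc_ja_j\le D$. Admissions in the phase add at most $D\log2$ to $V$. Reinforcement in round $t$ adds at most $\eta R_t/(1-\eta)$. During a shrink, the derivative of $V$ in $\rho$ is $-\sum_jc_ja_j\le-D$, so $V$ falls by at least $D\rho$. Over the period considered, therefore,
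\[
D\sum\rho\le2D+\frac\eta{1-\eta}\sum_tR_t .
\]
Let $J_t$ be the increase of $\log\theta_i$ by reinforcement in round $t$. As $\theta_i$ starts at $1/2$ and stays below $1$, we have $\sum_tJ_t\le\log2+\sum\rho$ over the same period. Thus $D\sum_tJ_t\le3D+\frac\eta{1-\eta}\sum_tR_t$.

The values of $D$ in all the phases sum to at most $8F_T$. Writing $D_t$ for the value at the start of round $t$, we obtain
\[
\sum_{t>\tau}D_tJ_t\le24F_T+\frac\eta{1-\eta}\sum_{t>\tau}R_t .
\]
Given the past of a round $t>\tau$, the mean of $R_t$ is $r_t/2$. By \eqref{eq:reinforce}, the mean of $D_tJ_t$ is at least
\[
D_t\cdot\frac{x_i}2\cdot\frac{g_i(t)}{c_i}\cdot\frac\eta{a_i+\eta}\ge\frac{\eta\,g_i(t)}{2(1+\eta)} .
\]
Take expectations, multiply by $2(1-\eta)/\eta$, and use $\frac{1-\eta}{1+\eta}\ge1-2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bandit}]
Since $M\le49/\eta$, Lemmas~\ref{lem:before} and~\ref{lem:after} give
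\[
\E\sum_tr_t\ge(1-2\eta)G_i-\frac{100c_i}{\eta\pi_i}-\frac{48}\eta\,\E[F_T].
\]
Insert this into Lemma~\ref{lem:account}. As $M\ge48/\eta$ and $F_0\le c_i/\pi_i$,
\[
\E[\alg]\ge(1-3\eta)G_i-\frac{100c_i}{\eta\pi_i}-\frac{48F_0}\eta\ge(1-\eps)G_i-\frac{444c_i}{\eps\pi_i}.\qedhere
\]
\end{proof}

\subsection{Adaptive adversaries: proof of Theorem~\ref{thm:adaptive}}

\begin{proof}
We use a version of the core alone, on all the arms. Let $\eta=\eps/3$ and start with $\theta_j=\eta$. In each round play $j$ with probability proportional to $\pi_j(a_j+\eta)$, and reinforce it if it pays. Then replace every $\theta_m$ by $\max\{\eta,\theta_me^{-\rho\pi_m/c_m}\}$, where $\rho\ge0$ is the least number that makes $\sum_m\pi_ma_m\le1$. Such a $\rho$ exists because $\eta/(1-\eta)<1$.

The quantity $V=\sum_jc_j\log\frac{1-\eta}{1-\theta_j}$ starts at $0$ and stays non-negative. By \eqref{eq:reinforce}, reinforcements add at most $\eta\alg/(1-\eta)$ to it. During a shrink it falls at rate
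\[
\sum_{j:\,\theta_j>\eta}\pi_ja_j\ge1-\frac\eta{1-\eta}.
\]
Hence $\sum\rho\le\eta\alg/(1-2\eta)$. With $J_t$ as before, $\sum_tJ_t\le\log(1/\eta)+(\pi_i/c_i)\sum\rho$.

Arm $i$ is played with probability at least $\pi_i(a_i+\eta)/(1+\eta)$. So, given the past and $g(t)$, the mean of $J_t$ is at least $\eta\pi_ig_i(t)/((1+\eta)c_i)$. Together these bounds give
\[
\E[\alg]\ge\frac{1-2\eta}{1+\eta}\,\E[G_i]-\frac{c_i}{\eta\pi_i}\log\frac1\eta ,
\]
and $\frac{1-2\eta}{1+\eta}\ge1-\eps$.
\end{proof}

\section{Further Applications to Auctions and Pricing}\label{sec:apps}

In this section the values lie in $[1,h]$, and $\eps,\delta\in(0,1]$.

\subsection{Additive terms for posted pricing}

\begin{theorem}\label{thm:pricing}
Given $\eps$ and $h$, there is a posted pricing algorithm such that, for every $p\in[1,h]$,
\[
\E[\alg]\ge(1-\eps)G_p-O\big(\eps^{-2}\min\{p\log(2h),h\}\big).
\]
\end{theorem}

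\begin{proof}
Take as arms the $k=O(\log(2h)/\eps)$ prices $c_j=(1+\eps)^j$ in $[1,h]$. Their sum $C$ is at most $2h/\eps$. Rounding $p$ down to an arm loses at most $\eps G_p$. Apply Theorem~\ref{thm:bandit} with $\pi_j=\frac1{2k}+\frac{c_j}{2C}$, for which $c_j/\pi_j\le2\min\{kc_j,C\}$. Finally, replace $\eps$ by $\eps/2$.
\end{proof}

\subsection{Convergence to the $\delta$-guarded benchmark}

\begin{theorem}\label{thm:rates}
The single buyer auction and posted pricing have algorithms with convergence rates, respectively,
\[
O\Big(\frac1{\eps^2\delta}+\frac{\log^*h}{\eps\delta}\Big)\qquad\text{and}\qquad O\Big(\frac1{\eps^3}\min\Big\{\frac{\log(2h)}\delta,\,h\Big\}\Big).
\]
Neither algorithm needs to know $\delta$, and the first does not need to know $h$.
\end{theorem}

\begin{proof}
Let $p\le h$ attain the benchmark. Then $G_p\ge\delta Tp$. Also $G_p\ge T$, because the price $1$ always sells. Apply Theorems~\ref{thm:auction} and~\ref{thm:pricing} with parameter $\eps/2$. From the stated horizons on, their additive terms are at most $\eps G_p/2$.
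\end{proof}

For $\delta=1/h$ the benchmark is the best of all fixed prices. The rate $O(h/\eps^3)$ then matches, with no logarithmic factor, the lower bound $\Omega(h/\eps^3)$ of \citet{TWZ} on the number of pricing queries for i.i.d.\ values.

\section{Lower Bounds}\label{sec:lower}

\subsection{Statements}

Fix the ranges and $0<\eps\le1/12$. Call a positive vector $B$ \emph{achievable} if, for every $T$, some algorithm satisfies \eqref{eq:goal} on all reward sequences. The first result is a converse to Theorems~\ref{thm:main} and~\ref{thm:bandit}.

\begin{theorem}\label{thm:converse}
Let the ranges be arbitrary, let $B$ be achievable, and let $o$ be an action with the least $B_o$. Then there is a prior $\pi$ such that, for all $s$ and all $j\in A_s\setminus\{o\}$,
\[
B_j=\Omega\Big(\frac{c_j}\eps\log\frac{2\Pi_s}{\pi_j}\Big)\ \text{ with full information},\qquad
B_j=\Omega\Big(\frac{c_j}{\eps\pi_j}\Big)\ \text{ with bandit feedback}.
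\]
\end{theorem}

The second result shows that the iterated logarithms cannot be removed.

\begin{theorem}\label{thm:logstar}
(a) For the ranges $2,4,\dots,2^n$ and large $n$, every $B$ that is achievable with full information has $\max_iB_i/c_i=\Omega(\log^*n)$.

(b) Let $h$ be large enough in terms of $\eps$ and $\delta$. Then every algorithm for the single buyer auction has convergence rate $\Omega(\log^*h/(\eps\delta))$.
\end{theorem}

For example, take $m\ge2$ actions of each range $2,4,\dots,2^n$. By Theorems~\ref{thm:main}, \ref{thm:converse} and~\ref{thm:logstar}, the best possible value of $\max_iB_i/c_i$ with full information is $\Theta(\eps^{-1}\log m+\log^*n)$.

The third result shows that Theorem~\ref{thm:bandit} fails for adaptive adversaries.

\begin{theorem}\label{thm:adaptlower}
Let $\eps$ be small enough, and take two arms with $c_1=\eps$ and $c_2=1$. Suppose that for every $T$ some bandit algorithm satisfies $\E[\reg{i}]\le\eps\,\E[G_i]+\beta c_i$ for $i=1,2$ against all adaptive adversaries. Then $\beta=\Omega(\eps^{-1}\log(1/\eps))$.
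\end{theorem}

By averaging, the assumed guarantees also hold in expectation for randomized adversaries. We use the chain rule, data processing and Pinsker's inequality for relative entropy. For Bernoulli distributions we also use
\begin{equation}\label{eq:kl}
a\log(1/b)-\mathrm{ent}(a)\le\kl(a\|b)\le\frac{(a-b)^2}{b(1-b)},
\end{equation}
where $\mathrm{ent}(a)\le\log2$ is the binary entropy.

\subsection{Arbitrary ranges: proof of Theorem~\ref{thm:converse}}

\begin{proof}
Both cases use one construction. Its parameters are a set $J\subseteq A\setminus\{o\}$, a number $H\ge B_o/\eps$, and gaps $\Delta_j\ge16\max\{\eps,B_j/H\}$ for $j\in J$. Put $\mu=H/T$.

Under $P_0$, action $o$ pays $\mu$ in every round. Each $j\in J$ independently pays $c_j$ with probability $\mu/((1+\Delta_j)c_j)$, and all other rewards are $0$. Under $P_j$, the probability for $j$ is raised to $\mu(1+\Delta_j)/c_j$. The two probabilities differ by at most $2\mu\Delta_j/c_j$. Take $T$ so large that $\mu\le c_o$ and all these probabilities are at most $1/2$.

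Let $I$ be the action played in a uniformly random round, and let $x_j=P_0(I=j)$. The guarantee against $o$ under $P_0$ gives
\begin{equation}\label{eq:null}
\sum_{j\in J}\frac{\Delta_j}{1+\Delta_j}\,x_j\le\eps+\frac{B_o}H\le2\eps,\qquad\text{and so}\qquad\sum_{j\in J}x_j\le2\eps+\frac18\le\frac7{24}.
\end{equation}
The guarantee against $j$ under $P_j$ gives $H\Delta_jP_j(I\ne j)\le\eps(1+\Delta_j)H+B_j$. Therefore
\begin{equation}\label{eq:alt}
P_j(I=j)\ge1-\eps-\frac18\ge\frac{19}{24}.
\end{equation}
Below, relative entropies are those of the actions and observations of the algorithm.

\emph{Bandit feedback.} Take $J=A\setminus\{o\}$, $H=B_o/\eps$ and $\Delta_j=16B_j/H$. By \eqref{eq:null} and \eqref{eq:alt}, $P_j(I=j)-x_j\ge1/2$. Pinsker's inequality and \eqref{eq:kl} give
\[
\frac12\le\KL(P_0\|P_j)\le Tx_j\cdot\frac{8\mu\Delta_j^2}{c_j(1+\Delta_j)}=\frac{128B_j}{c_j}\cdot\frac{\Delta_j}{1+\Delta_j}\,x_j .
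\]
By \eqref{eq:null}, it follows that $\sum_{j\ne o}c_j/B_j\le512\eps$. Put $\pi_j=c_j/(1024\eps B_j)$ for $j\ne o$, and give the remaining mass to $o$.

\emph{Full information.} For $b\ge B_o$, take $J=\{j\ne o:B_j\le b\}$, $H=b/\eps$ and $\Delta_j=16\eps$. By \eqref{eq:kl}, \eqref{eq:alt} and $x_j\le1/3$,
\[
\frac15\log\frac1{x_j}\le\frac34\log\frac1{x_j}-0.57\le\KL(P_j\|P_0)\le\frac{8H\Delta_j^2(1+\Delta_j)}{c_j}\le\frac{5000\,\eps b}{c_j}.
\]
With $K=25000$, inequality \eqref{eq:null} now gives
\begin{equation}\label{eq:kraft}
\sum_{j\ne o:\ B_j\le b}e^{-K\eps b/c_j}\le\frac13\qquad\text{for every }b\ge B_o .
\end{equation}

Let $\pi$ be proportional to the weights $\alpha_o=1/2$ and $\alpha_j=e^{-4K\eps B_j/c_j}$ for $j\ne o$. Let $\hat B_j$ be the power of two in $[B_j,2B_j)$. For $j\in A_s\setminus\{o\}$ we have
\[
\alpha_j\le e^{-K\eps\hat B_j/2^s}\cdot e^{-K\eps\hat B_j/c_j}.
\]
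Also $K\eps\hat B_j/2^s>1/2$, because \eqref{eq:kraft} gives $K\eps\hat B_j/c_j\ge\log3$. Sum first over the actions with a given value of $\hat B_j$, using \eqref{eq:kraft}, and then over these values:
\[
\sum_{j\in A_s\setminus\{o\}}\alpha_j\le\frac13\sum_{m\ge0}e^{-2^{m-1}}\le\frac12 .
\]
So each class has weight at most $1$, and each $\alpha_j$ is at most $1/2$. Hence $\log(2\Pi_s/\pi_j)\le2\log(1/\alpha_j)=8K\eps B_j/c_j$.
\end{proof}

\subsection{The iterated logarithm: proof of Theorem~\ref{thm:logstar}}

Define $n_0=1$ and $n_{\ell+1}=2^{n_\ell+3}$. For large $n$, the largest $L$ with $n_L\le n$ is $\Theta(\log^*n)$.

\begin{lemma}\label{lem:tower}
Let $a\ge0$ and $L\ge1$ be integers. For every algorithm for the single buyer auction there are values $v(1)\ge\dots\ge v(L)=p$ in $\{2^{a+1},\dots,2^{a+n_L}\}$ on which its total expected revenue is at most $p/2$.
\end{lemma}

\begin{proof}
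When $\ell$ rounds remain, we maintain a window of exponents $(b,b+n_\ell]\subseteq(a,a+n_L]$ with two properties. The expected revenue so far is at most $2^b$, and all the values so far are at least $2^{b+n_\ell}$. Initially $b=a$.

The values chosen so far determine the distribution of the next price. Every price $x$ satisfies $\sum_{s\in\mathbb Z}x2^{-s}\one(x\le2^s)\le2$. So among the $n_\ell/2$ exponents in the upper half of the window there is an $s$ for which the value $2^s$ yields expected revenue at most
\[
\frac4{n_\ell}\,2^s=2^{s-n_{\ell-1}-1}.
\]
Choose this value and put $b'=s-n_{\ell-1}$. Since $n_\ell/2\ge n_{\ell-1}+1$, we have $b'\ge b+1$. The expected revenue is now at most $2^b+2^{b'-1}\le2^{b'}$, so the window $(b',s]$ has both properties. After the last round $b'=s-1$ and $p=2^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logstar}]
(a) Regard the actions as the prices $2,4,\dots,2^n$. Apply the lemma with $a=0$ and the largest $L$ with $n_L\le n$. The price $p$ earns $Lp$, so its additive term is at least $((1-\eps)L-1/2)p$.

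(b) Let $a=\lfloor\frac12\log_2h\rfloor$, and let $L$ be largest with $n_L\le a$. Put $L'=\lfloor L/(4\eps)\rfloor\ge L$ and $T=\lfloor L'/\delta\rfloor$. For large $h$ we have $L\ge2$ and $T\le2^a$. Present the values of the lemma, then $L'-L$ copies of $p$, and then the value $1$ until round $T$.

The price $p$ sells $L'\ge\delta T$ times, so the benchmark is at least $L'p$. The algorithm earns at most
\[
p/2+(L'-L)p+T\le(L'-L+1)p<(1-\eps)L'p .
\]
Its convergence rate therefore exceeds $T=\Omega(\log^*h/(\eps\delta))$.
\end{proof}

\subsection{Adaptive adversaries: proof of Theorem~\ref{thm:adaptlower}}

\begin{proof}
Put $H=1/(24\eps)\ge2$. We define two adversaries $P_+$ and $P_-$ together, round by round. Let $\Lambda_t$ be the likelihood ratio of $P_+$ to $P_-$ for the actions and observations before round $t$. An adaptive adversary can compute it.

As long as $\Lambda_t\in[1/2,H]$, put $\Delta_t=1/(4\Lambda_t)$. Arm $1$ pays $\eps$, and under $P_\pm$ arm $2$ pays $1$ with probability $\eps(1\pm\Delta_t)$ and $0$ otherwise. Once the ratio leaves $[1/2,H]$, all further rewards are $0$. Let $\tau\le T$ be the number of rounds that start with the ratio in this interval. For any function $Z$ of $i_t$ and the history before round $t$, we have $\E_+[Z]=\E_-[\Lambda_tZ]$.

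Put $\Gamma=\eps\,\E_-[\tau]=\E_-[G_1]$. The guarantee against arm $1$ under $P_-$ reads
\[
C:=\eps\,\E_-\sum_{t\le\tau}\Delta_t\one(i_t=2)\le\eps\Gamma+\eps\beta .
\]
Since $\Lambda_t\Delta_t=1/4\le H\Delta_t$ for $t\le\tau$,
\[
\E_+[\reg{2}]=\eps\,\E_+\sum_{t\le\tau}\Delta_t\one(i_t=1)=\frac\eps4\,\E_-\sum_{t\le\tau}\one(i_t=1)\ge\frac\Gamma4-HC .
\]
Also $\E_+[G_2]\le2\eps\,\E_+[\tau]\le2H\Gamma$. The guarantee against arm $2$ under $P_+$ thus gives $\Gamma/4\le3\eps H\Gamma+\eps H\beta+\beta$. As $\eps H=1/24$, we get $\Gamma\le9\beta$ and $C\le10\eps\beta$. By the chain rule and \eqref{eq:kl},
\[
\KL(P_+\|P_-)\le16\eps\,\E_+\sum_{t\le\tau}\Delta_t^2\one(i_t=2)=4C\le40\eps\beta .
\]

On the other hand, $\E_+[\tau]\le9H\beta/\eps$ for every $T$. So for large $T$, the $P_+$-probability that the ratio never leaves $[1/2,H]$ is at most $1/6$. The $P_+$-probability that it leaves below $1/2$ is at most $1/2$. Hence the event that it leaves above $H$ has probability at least $1/3$ under $P_+$. Under $P_-$ this event has probability at most $1/H$. By \eqref{eq:kl}, $\KL(P_+\|P_-)\ge\frac13\log H-\log2$. Comparing the two bounds proves the theorem.
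\end{proof}

\section{Conclusion}

For non-negative rewards, the single-scale minimax bounds $\sqrt{T\log k}$ and $\sqrt{kT}$ hold against all actions at once, each in the units of its own range. With full information, actions of other scales cost only an iterated logarithm. The same iterated logarithm separates the online single buyer auction from its offline counterpart.

Two questions remain open. For bandits against adaptive adversaries, we have shown that the factor $\log(1/\eps)$ in Theorem~\ref{thm:adaptive} is needed for two arms, but not that it must multiply $k$. For posted pricing against the $\delta$-guarded benchmark, we have not determined the optimal dependence on $h$.

\begin{thebibliography}{99}
\small
\bibitem[Audibert and Bubeck(2010)]{AB}
J.-Y. Audibert and S. Bubeck. Regret bounds and minimax policies under partial monitoring. \emph{Journal of Machine Learning Research}, 11, 2010.

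\bibitem[Auer et~al.(2002)]{ACFS}
P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 32, 2002.

\bibitem[Blum and Hartline(2005)]{BH}
A. Blum and J. Hartline. Near-optimal online auctions. In \emph{SODA}, 2005.

\bibitem[Blum et~al.(2004)]{BKRW}
A. Blum, V. Kumar, A. Rudra, and F. Wu. Online learning in online auctions. \emph{Theoretical Computer Science}, 324, 2004.

\bibitem[Bubeck et~al.(2017)]{BDHN}
S. Bubeck, N. Devanur, Z. Huang, and R. Niazadeh. Multi-scale online learning and its applications to online auctions. arXiv:1705.09700, 2017.

\bibitem[Bush and Mosteller(1955)]{BM}
R. Bush and F. Mosteller. \emph{Stochastic Models for Learning}. Wiley, 1955.

\bibitem[Cesa-Bianchi and Lugosi(2006)]{CBL}
N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.

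\bibitem[Chen et~al.(2021)]{CLW}
L. Chen, H. Luo, and C.-Y. Wei. Impossible tuning made possible: A new expert algorithm and its applications. In \emph{COLT}, 2021.

\bibitem[Cutkosky and Orabona(2018)]{CO}
A. Cutkosky and F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. In \emph{COLT}, 2018.

\bibitem[Foster et~al.(2016)]{FLLST}
D. Foster, Z. Li, T. Lykouris, K. Sridharan, and \'E. Tardos. Learning in games: Robustness of fast convergence. In \emph{NeurIPS}, 2016.

\bibitem[Foster et~al.(2017)]{FKMS}
D. Foster, S. Kale, M. Mohri, and K. Sridharan. Parameter-free online learning via model selection. In \emph{NeurIPS}, 2017.

\bibitem[Freund and Schapire(1997)]{FS}
Y. Freund and R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{Journal of Computer and System Sciences}, 55, 1997.

\bibitem[Han et~al.(2020)]{Han}
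Y. Han, Z. Zhou, A. Flores, E. Ordentlich, and T. Weissman. Learning to bid optimally and efficiently in adversarial first-price auctions. arXiv:2007.04568, 2020.

\bibitem[Huang et~al.(2015)]{HMR}
Z. Huang, Y. Mansour, and T. Roughgarden. Making the most of your samples. In \emph{EC}, 2015.

\bibitem[Koolen(2013)]{Koolen}
W. Koolen. The Pareto regret frontier. In \emph{NeurIPS}, 2013.

\bibitem[Lattimore(2015)]{Lattimore}
T. Lattimore. The Pareto regret frontier for bandits. In \emph{NeurIPS}, 2015.

\bibitem[P\'erez-Ortiz and Koolen(2022)]{PK}
M. P\'erez-Ortiz and W. Koolen. Luckiness in multiscale online learning. In \emph{NeurIPS}, 2022.

\bibitem[Robbins(1952)]{Robbins}
H. Robbins. Some aspects of the sequential design of experiments. \emph{Bulletin of the American Mathematical Society}, 58, 1952.

\bibitem[Tang et~al.(2026)]{TWZ}
W. Tang, Y. Wang, and M. Zhang. Pricing query complexity of multiplicative revenue approximation. arXiv:2602.10483, 2026.
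\end{thebibliography}

\end{document}
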